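# Geography, Kayles, and Maker–Breaker Games Are PSPACE-Complete on Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courcelle's Theorem makes a large class of graph problems easy once the treewidth is bounded. It does not cover two-player games, in which every move costs a quantifier. Bodlaender solved Vertex Geography on graphs of bounded treewidth in 1993 and left Edge Geography open. The same question arises for Node Kayles and for Maker–Breaker games.

We show that all three games are PSPACE-complete on instances of constant pathwidth. Maker–Breaker games are hard even at constant bandwidth. Edge Geography, directed or undirected, is hard if deleting a single vertex leaves constant bandwidth. The main step is to simulate a quantifier prefix without adding its order to the graph. To this end, we adapt the structure-guided encodings of Bannach and Hecher and turn a global test of the order of play into a local formula.

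## 1 Introduction

Many hard problems become easy on graphs that resemble trees. The standard explanation is *Courcelle's Theorem*: every property definable in monadic second-order logic (MSO) can be decided in linear time on graphs of bounded treewidth [6]. In this article we ask whether small treewidth also helps to solve games, and we consider three classical ones.

- In *Edge Geography*, two players alternately push a token along the arcs of a digraph. No arc may be used twice, and a player who cannot move loses.
- In *Node Kayles*, they alternately pick a vertex of a graph and delete it together with its neighbors. Again, a player who cannot move loses.
- In a *Maker–Breaker game*, they alternately claim vertices of a hypergraph. Maker starts, and she wins if she obtains all vertices of some edge.

The task is always to decide whether the first player wins.

**Fact 1 ([17]).** *Edge Geography, Node Kayles, and Maker–Breaker games are PSPACE-complete.*

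There is reason to hope that treewidth helps. It does so for *Vertex Geography*, in which no vertex may be visited twice:

**Fact 2 ([3]).** *Vertex Geography can be solved in linear time on digraphs of bounded treewidth. So can Edge Geography, if the degree is bounded as well.*

Bodlaender [3] left open whether the degree bound can be dropped. A recent preprint shows that Edge Geography is XNLP-hard when parameterized by pathwidth [20], which still permits a polynomial-time algorithm for every fixed width. To the best of our knowledge, none of the three games was known to be even NP-hard for any fixed treewidth.

A natural starting point for a hardness proof is the validity problem QSAT of quantified Boolean formulas:

**Fact 3 ([1]).** *QSAT is PSPACE-complete on formulas whose matrix has constant pathwidth.*

However, Fact 3 does not charge for the quantifier prefix. Our games have no prefix, and the classical reductions enforce the order of play by connecting the gadget of each variable to that of the next one. Suppose that the variables are arranged in a square, that the matrix links them row by row, and that the prefix lists them column by column. The matrix then has pathwidth one, but the game contains a large grid as a minor.

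We get around this with an idea of Bannach and Hecher [2]. They encode MSO properties into propositional logic with auxiliary variables that carry partial results along a tree decomposition. These variables are uniquely determined. Hence, they can be quantified *universally* if their definitions are negated, and the result is a DNF of small width. We observe that such a variable does not need a place in a global prefix: it only has to wait for the few variables in its own definition. A game of small width can therefore contain a referee who inspects the whole board. We use this referee to enforce an order of play that is absent from the graph.

**Contribution I: Quantifiers Without a Prefix.** In a *scheduling game*, the existential player chooses the order in which the variables of a formula are assigned. The only restriction is that each universal variable has to wait for certain prerequisites. In contrast to Fact 3, these restrictions count towards the width.

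**Theorem 1 (Scheduling Theorem).** *Scheduling games of constant bandwidth are PSPACE-complete.*

**Contribution II: An Answer to Bodlaender's Question.** A token can simulate a scheduling game by returning to one central vertex after each assignment.

**Theorem 2 (Geography Theorem).** *Directed and undirected Edge Geography are PSPACE-complete on graphs that have constant bandwidth after the deletion of one vertex.*

Bounded bandwidth implies bounded treewidth and degree. By Fact 2, the exceptional vertex is thus necessary in the directed game unless P = PSPACE.

**Contribution III: Games Without a Token.** For Maker–Breaker games we need no exceptional vertex. The result extends to the *Maker–Breaker domination game* [7]. In this game, Staller (who starts) and Dominator claim vertices of a graph, and Dominator wins if he obtains a dominating set.

**Theorem 3 (Maker–Breaker Theorem).** *Maker–Breaker games and the Maker–Breaker domination game are PSPACE-complete on instances of constant bandwidth.*

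**Theorem 4 (Kayles Theorem).** *Node Kayles is PSPACE-complete on graphs that have constant bandwidth after the deletion of a constant number of vertices.*

**Corollary 5.** *There is a constant $k$ such that all these games are PSPACE-complete on instances of pathwidth, and hence treewidth, at most $k$.*

### 1.1 Related Work

Reductions that are guided by a decomposition have been used for lower bounds on QSAT, for instance by Fichte et al. [8]. Width measures that take the prefix into account can make QSAT tractable, see Ganian and Gründel [10]. Node Kayles is polynomial on graphs of bounded asteroidal number [4] and fixed-parameter tractable for vertex cover number and modular-width [12]. Its complexity on trees is a long-standing question, which we do not settle. Maker–Breaker games are known to be hard for bounded edge size [16] and for bounded degree [15].

Wrochna [19] proved that reconfiguration problems are PSPACE-complete at bounded bandwidth. There, a part of the instance can be rewritten exponentially often, whereas our games use every element once. The closest precedent for hardness that comes from interleaving is Morris's theorem on sums of partisan games [14].

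Besides the encoding of [2], we borrow several devices. Forcing moves and vertices that punish irregular play go back to Schaefer [17]. Section 6.1 uses subsequences in the spirit of Maier [13]. The step to undirected Geography follows Fraenkel, Scheinerman, and Ullman [9], and the step to the domination game follows Duchêne et al. [7].

### 1.2 Structure of this Article

After the preliminaries, Section 3 proves Theorem 1. Sections 4 and 5 derive Theorems 2 and 3 from it. Section 6 proves Theorem 4 with a variant of the construction. The last section lists the encodings and some open problems.

## 2 Preliminaries: Background in Games and Structural Graph Theory

We call the first player *Eve* and the second one *Adam*. All our games last polynomially many moves and thus lie in PSPACE, so we only prove hardness. All our constructions run in polynomial time.

**Fact 4 ([18]).** *QSAT is PSPACE-complete for prenex formulas with a CNF matrix and, by negation, for those with a DNF matrix.*

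### 2.1 Bandwidth and Local Replacements

A graph has *bandwidth* at most $k$ if its vertices can be numbered with distinct integers such that adjacent vertices differ by at most $k$. Its degree is then at most $2k$. If deleting $d$ vertices leaves bandwidth $k$, the pathwidth is at most $k+d$: each bag consists of $k+1$ consecutive vertices and the deleted ones.

For a digraph we measure the underlying graph. For a hypergraph we measure the *primal graph*, which connects two vertices if they share an edge.

**Lemma 6.** *Let $G$ have bandwidth at most $k$. Let $\pi\colon V(H)\to V(G)$ have fibers of size at most $c$ and map adjacent vertices of $H$ to vertices at distance at most $r$. Then $H$ has bandwidth at most $c(rk+1)$.*

*Proof.* Number the fiber of the vertex with number $i$ by integers from $[ci,\,ci+c-1]$. ∎

### 2.2 Scheduling Games

A *scheduling game* $\Phi$ consists of

- a set of Boolean variables, each of them *existential* or *universal*;
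- a set $\mathrm{pre}(y)$ of variables, the *prerequisites*, for every universal variable $y$, such that the prerequisite relation is acyclic;
- a DNF $D$, which we view as a set of non-empty terms, each a set of conditions $v=b$ on distinct variables.

In every step, Eve selects an unassigned variable. If it is existential, she chooses its value. She may select a universal variable only if its prerequisites are assigned. In this case we say that she *asks* the variable, and Adam chooses its value. Eve wins if the final assignment satisfies $D$.

Every partial play can be completed. Hence, as long as Adam follows a winning strategy, the current partial assignment satisfies no term.

The *graph* of $\Phi$ connects two variables if they share a term or if one is a prerequisite of the other. The bandwidth of $\Phi$ is that of its graph. If it is constant, then terms have constant size and every variable occurs in a constant number of terms.

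### 2.3 Values of Kayles Positions

For an independent set $S$, let $G/S$ be the graph obtained by deleting $S$ and its neighbors. The *value* $g(G)$ is the least non-negative integer that differs from all the *options* $g(G/\{v\})$, $v\in V(G)$. For instance, a single vertex has value $1$ and the path on three vertices has value $2$. We write $+$ for the disjoint union of graphs and $\oplus$ for bitwise exclusive or.

**Fact 5 (Sprague–Grundy [11]).** *The player to move loses Node Kayles on $G$ iff $g(G)=0$. Moreover, $g(G+H)=g(G)\oplus g(H)$.*

## 3 A Width-Aware Encoding of the Quantifier Prefix

We first show that a scheduling game of constant bandwidth can afford a global winning condition. We then design a condition that simulates a prefix.

### 3.1 Encoding a Referee

Fix an alphabet $\Sigma$ and a deterministic finite automaton $\mathcal A$ over $\Sigma\times\{0,1\}$. By Büchi's Theorem [5], this amounts to fixing an MSO property of labeled paths.

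A *game refereed by $\mathcal A$* is played like a scheduling game. Its variables $z_1,\dots,z_N$ carry labels $\sigma_1,\dots,\sigma_N\in\Sigma$, and the prerequisites of $z_p$ are among $z_{p-3},z_{p-2},z_{p-1}$. Eve wins if $\mathcal A$ accepts $(\sigma_1,z_1)\cdots(\sigma_N,z_N)$.

The following encoding is the CNF-to-DNF conversion of [2], applied to the run of $\mathcal A$ and equipped with prerequisites. We may assume that $\mathcal A$ has state set $\{0,1\}^s$, initial state $q_0$, transition function $\delta$, and accepting states $F$. For $p=1,\dots,N$ we add a block $q_p$ of $s$ universal variables. Their prerequisites are $z_p$ and, if $p>1$, the variables of $q_{p-1}$. Let $D$ be the disjunction of

$$\bigvee_{p=1}^N\neg\big[\,q_p=\delta(q_{p-1},(\sigma_p,z_p))\,\big]\qquad\textit{// Adam reports a wrong state}\tag{1}$$

$$\big[\,q_N\in F\,\big]\qquad\textit{// the referee accepts}\tag{2}$$

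where every disjunct is expanded into terms over its at most $2s+1$ variables.

**Lemma 7.** *The resulting scheduling game has bandwidth at most $4(s+1)$ and the same winner as the refereed game.*

*Proof.* If Eve wins the refereed game, she follows her strategy and afterwards asks $q_1,\dots,q_N$ in this order. Either (1) holds, or Adam has reported the true run and (2) holds.

If Adam wins the refereed game, he follows his strategy on the $z_p$. When he is asked a variable of $q_p$, both $z_p$ and $q_{p-1}$ are known, so he can answer according to $\delta$. Then (1) and (2) are false.

For the bandwidth, map $z_p$ and $q_p$ to the $p$th vertex of a path and apply Lemma 6 with $c=s+1$ and $r=3$. ∎

### 3.2 Synchronizing Copies Without Edges

Let $\psi=Q_1x_1\dots Q_nx_n\,.\,C_1\wedge\dots\wedge C_m$ be a quantified CNF. We give every clause its own copy of all variables and leave the copies unconnected. To keep them equal, we allow Adam to stop the game at any time and to have the referee compare the most recent copies.

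For $j=1,\dots,m$, *row* $j$ is the sequence of variables
$$e_{j,1},\,x_{j,1},\,a_{j,1},\ \ e_{j,2},\,x_{j,2},\,a_{j,2},\ \dots,\ e_{j,n},\,x_{j,n},\,a_{j,n}.$$
The $e_{j,i}$ are existential and the $a_{j,i}$ are universal. We call them the *flags* of Eve and Adam, and a flag is *raised* if it has value $1$. The copy $x_{j,i}$ is universal if $j=1$ and $Q_i=\forall$, and existential otherwise. Omitting $a_{j,0}$, the prerequisites are
$$\mathrm{pre}(a_{j,i})=\{a_{j,i-1},\,e_{j,i},\,x_{j,i}\},\qquad \mathrm{pre}(x_{1,i})=\{a_{1,i-1}\}\ \text{ if }Q_i=\forall .$$

Consider a complete assignment. A row is *stopped* by the owner of its leftmost raised flag, if there is one. Its *length* $\ell$ is the number of copies to the left of this flag, or $n$ if the row is not stopped. Its *last value* is the value of its $\ell$th copy, or $0$ if $\ell=0$. The referee accepts in two cases:

- **(A)** No row is stopped, and for every $j$ the copies in row $j$ satisfy $C_j$.
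- **(B)** Exactly one row is stopped by Adam, say with length $\ell$ and last value $b$. Every other row either has length $\equiv\ell-1\pmod 3$, or has length $\equiv \ell\pmod 3$ and last value $b$.

A fixed automaton can check this condition. We list the rows one after another. The label of a variable states its kind ($e$, $x$, or $a$), whether it ends a row, and, for $x_{j,i}$, which literals of $x_i$ occur in $C_j$. While reading a row, the automaton computes a summary: who stopped the row, its length modulo $3$, its last value, and whether it satisfies its clause. There are constantly many summaries. The automaton remembers for each of them whether it occurred never, once, or more often, and this determines (A) and (B).

**Lemma 8.** *Eve wins this refereed game iff $\psi$ is valid.*

*Proof.* Let $\psi$ be valid. For $i=1,\dots,n$, Eve visits the rows $j=1,\dots,m$ in order. In each row she sets $e_{j,i}=0$, has $x_{j,i}$ assigned, and asks $a_{j,i}$. In row $1$ she asks $x_{1,i}$ if it is universal and otherwise follows her winning strategy for $\psi$. In the other rows she copies $x_{1,i}$.

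If Adam never raises a flag, (A) holds. If he raises $a_{j,i}$, Eve sets all her remaining variables to $1$ and completes the play. Row $j$ is then the only row stopped by Adam, and it has length $i$. The earlier rows have length $i$ and the same last value, and the later rows have length $i-1$. Hence, (B) holds.

Now let $\psi$ be invalid. The *height* of a row is the number of Adam's flags in it that are already assigned. In a row of height $h$, the first $3h$ variables are assigned. In particular, $x_{1,1},\dots,x_{1,i-1}$ are known when $x_{1,i}$ is asked, so Adam can follow his winning strategy for $\psi$ in row $1$.

If Eve raises a flag before Adam has raised one, he never raises any. Then some row is stopped, but none by Adam, and the referee rejects. As long as no flag is raised, he maintains the following invariant:

> Any two heights differ by at most one, and $x_{j,i}=x_{j',i}$ whenever rows $j$ and $j'$ both have height at least $i$.

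Suppose that Eve asks $a_{j,i}$. Row $j$ has height $i-1$, so all heights lie in $\{i-2,i-1,i\}$. Call a row $j'$ *offending* if it has height $i-2$, or if it has height $i$ and $x_{j',i}\neq x_{j,i}$. If no row is offending, Adam answers $0$, which preserves the invariant.

Otherwise, he raises $a_{j,i}$ and every flag that he is asked later. Row $j$ is stopped by Adam with length $i$, so (A) fails. Consider another row $j'$ whose current height is $h$. If $h=n$, its length is $h$. If $h<n$, it is stopped either at $e_{j',h+1}$ with length $h$, or by Adam at $a_{j',h+1}$. The latter violates (B). Thus, (B) can only hold if the final length of every other row equals its current height. But then the offending row violates (B).

Finally, if no flag is ever raised, all rows agree with row $1$ by the invariant. Their common assignment falsifies a clause, and the referee rejects. ∎

*Proof of Theorem 1.* Combine Fact 4 with Lemmas 8 and 7. The automaton does not depend on $\psi$, so $s$ is a constant. ∎

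## 4 A Width-Aware Encoding into Edge Geography

Let $\Phi$ be a scheduling game of constant bandwidth. We need a gadget that lets Eve pass one place only after she has visited another.

### 4.1 Locks

A *lock* is a directed cycle $0\to1\to\dots\to8\to0$ with the chord $7\to4$. It has two *passages*: the *key* $0\to1\to2$ and the *door* $5\to6\to7$. Each passage has one arc from outside into its first vertex and one exit arc from its last vertex. No other arcs meet the lock.

**Lemma 9.** *Suppose that Eve moves the token into a passage.*

1. *If it is the key of an untouched lock, Adam must take its exit or lose.*
2. *If it is the door, and exactly the key has been traversed before, Adam must take the door's exit or lose.*
3. *If it is the door of an untouched lock, Adam wins.*

*Proof.* After two forced moves, Adam is to move at the last vertex of the passage. We mark each move with the initial of its player. In the first case, his only alternative to the exit leads to
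$$2\xrightarrow{A}3\xrightarrow{E}4\xrightarrow{A}5\xrightarrow{E}6\xrightarrow{A}7\xrightarrow{E}4,$$
where he is stuck. In the second case, his alternatives lead to $7\xrightarrow{A}8\xrightarrow{E}0$ and $7\xrightarrow{A}4\xrightarrow{E}5$, and he is stuck in both. In the third case he plays
$$7\xrightarrow{A}8\xrightarrow{E}0\xrightarrow{A}1\xrightarrow{E}2\xrightarrow{A}3\xrightarrow{E}4\xrightarrow{A}5 .$$
All of Eve's moves in this line are forced, and she is stuck at its end. ∎

### 4.2 The Encoding

We create a lock $[p,y]$ for every universal $y$ and every $p\in\mathrm{pre}(y)$. We also create a lock $[v=b,T]$ for every term $T$ and every condition $v=b$ in $T$.

A *corridor* through passages $P_1,\dots,P_r$, where $r\ge 0$, has new vertices $c_0,\dots,c_r$. The passage $P_i$ is entered from $c_{i-1}$ and exits to $c_i$. A *link* is a directed path of two arcs with a new middle vertex. Links enter a corridor at $c_0$ and leave it at $c_r$. We use the following corridors:

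| Corridor | Passages | Meaning |
|---|---|---|
| $A_v$ | the doors of all locks $[p,v]$ | the prerequisites of $v$ are assigned |
| $B_v^b$ for $b\in\{0,1\}$ | the keys of all locks $[v=b,T]$ | $v$ receives the value $b$ |
| $C_v$ | the keys of all locks $[v,y]$ | $v$ is assigned |
| $E_T$ | the doors of all locks $[v=b,T]$ | $T$ is satisfied |

The token starts at a new vertex $h$. For every variable $v$ and both values $b$ we add the links
$$h\to A_v,\qquad A_v\to B_v^b,\qquad B_v^b\to C_v,\qquad C_v\to h .$$
If $v$ is universal, the two links that leave $A_v$ share their first arc and their middle vertex. For every term $T$ we add a link $h\to E_T$ and a single arc from the end of $E_T$ to a new sink.

**Lemma 10.** *Eve wins Edge Geography on this digraph iff she wins $\Phi$.*

*Proof.* Call a play *regular* as long as every passage is left through its exit. Links have length two, and the way from $c_{i-1}$ to $c_i$ has length four. In regular play, Eve is therefore to move at $h$ and at all vertices $c_i$.

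At $h$ she selects a variable or a term that she has not selected before. If she selects $v$, the token passes $A_v$, one corridor $B_v^b$, and $C_v$, and returns to $h$. We read this as the assignment $v=b$. Eve chooses $b$ if $v$ is existential, and Adam chooses it otherwise. No corridor is entered twice, and Eve has no further choices.

If Eve wins $\Phi$, she follows her strategy and then selects a satisfied term. She enters each door only after its key was traversed, so each key that she enters belongs to an untouched lock. By Lemma 9, Adam loses if he departs from regular play. Otherwise, Eve moves to the sink and wins.

If Adam wins $\Phi$, he plays regularly unless Eve enters the door of an untouched lock, in which case he wins by Lemma 9. Thus, he has to choose the value of a universal variable only after its prerequisites are assigned, and he can follow his strategy. No term is ever satisfied, so Eve cannot pass a corridor $E_T$. Adam always has a move and wins. ∎

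*Proof of Theorem 2.* Map the locks $[p,v]$ and $[v=b,T]$, and the corridors and links of $v$, to the variable $v$. Map the remaining vertices created for a term to one of its variables. By Lemma 6, the digraph without $h$ has constant bandwidth. Theorem 1 and Lemma 10 now give the directed case.

For the undirected case we follow [9]. Replace every arc $x\to y$ by a path $x,1,2,3,4,y$ on four new vertices, and add a new vertex $5$ adjacent to $1$, $3$, and $4$.

A player who enters from $y$ loses. The opponent moves $4\to5$, and both continuations $5\to3\to4$ and $5\to1\to2\to3\to4$ leave the entering player stuck.

After an entry from $x$, a player who leaves the path loses. The moves $3\to5$ and $4\to5$ are answered by $5\to1$. The move $1\to5$ is answered by $5\to3$, after which both $3\to2\to1$ and $3\to4\to5$ leave the deviating player stuck.

The path has odd length, and its traversal disconnects the gadget from $x$ and $y$. Hence, the gadget behaves like the arc. Mapping it to an endpoint other than $h$ preserves the bandwidth bound up to a constant by Lemma 6. ∎

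## 5 A Width-Aware Encoding into Maker–Breaker Games

Let $\Phi$ again be a scheduling game of constant bandwidth. For every variable $v$ we introduce vertices $t_v,v^0,v^1,d_v^0,d_v^1$, and for every universal $y$ two more vertices $u_y,u'_y$. Define
$$K_x=\{t_x\}\ \text{ for existential }x,\qquad K_y=\{t_y,u_y\}\cup\{\,t_p\mid p\in\mathrm{pre}(y)\,\}\ \text{ for universal }y .$$
The intended meaning is that $v$ has value $b$ if Maker owns $K_v\cup\{v^b\}$. The hypergraph has the following edges, for all variables $v$, existential $x$, universal $y$, values $b$, and terms $T$:

$$K_v\cup\{v^b,d_v^b\}\qquad\textit{// Maker keeps the initiative}\tag{3}$$

$$\{x^0,x^1\}\qquad\textit{// Maker chooses a value}\tag{4}$$

$$K_y\cup\{y^0,y^1\}\qquad\textit{// Breaker chooses a value}\tag{5}$$

$$\{u_y,u_y'\}\cup\bigcup_{p\in\mathrm{pre}(y)}K_p\qquad\textit{// the variable may be asked}\tag{6}$$

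$$\bigcup_{(v=b)\in T}\big(K_v\cup\{v^b\}\big)\qquad\textit{// the term is satisfied}\tag{7}$$

**Lemma 11.** *If Eve wins $\Phi$, then Maker wins.*

*Proof.* Maker follows Eve's strategy. Each reply of Breaker will be forced to be a vertex of the current variable, so the vertices of unassigned variables remain free.

To set an existential $x$ to $b$, she claims $x^b$, which forces $x^{1-b}$ by (4). She then claims $t_x$, which forces $d_x^b$ by (3).

To ask $y$, she claims $u_y$, which forces $u'_y$ by (6). She then claims $t_y$ and owns $K_y$. Suppose that Breaker takes neither $y^0$ nor $y^1$. Some $d_y^b$ is still free, and Maker wins by claiming $y^b$, which threatens both $y^{1-b}$ and $d_y^b$. So Breaker takes some $y^{1-b}$, which Maker reads as the answer $b$. She claims $y^b$ and thereby forces $d_y^b$.

In the end a term is satisfied, and Maker owns its edge (7). ∎

**Lemma 12.** *If Adam wins $\Phi$, then Breaker wins.*

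*Proof.* Additional vertices never hurt Breaker, so we may allow him to pass. Call a variable $v$ *set* if Maker owns $K_v$, *dead* if Breaker owns a vertex of $K_v$, and *open* otherwise. Breaker simulates a play of $\Phi$ in which the variables are assigned at the moment they become set.

He replies by the following rules, which refer to the status just before Maker's move. He passes if no rule applies or if the prescribed vertex is not free.

1. *Maker claims $u'_y$.* He takes $u_y$.
2. *Maker claims $u_y$.* If all prerequisites of $y$ are set, he takes $u'_y$. If some prerequisite $p$ is open, he takes $t_p$. In the remaining case some prerequisite is dead, and he takes $t_y$.
3. *Maker claims $t_y$ for an open universal $y$.* If she does not own $u_y$, he takes it. Otherwise, he asks $y$ in the simulation, obtains Adam's answer $b$, and takes $y^{1-b}$.
4. *Maker claims $t_x$ for an open existential $x$.* If she owns some $x^b$, he records $x=b$ and takes $d_x^b$. Otherwise, he records $x=0$ and takes $x^1$.
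5. *Maker claims one of $v^0,v^1,d_v^0,d_v^1$, and $v$ is not set.* If $v$ is existential and she claimed $v^b$, he takes $v^{1-b}$. Otherwise, he takes $t_v$.
6. *Maker claims $v^b$ or $d_v^b$, and $v$ is set with value $b$.* He takes the other one.

After each reply, the following invariant holds:

> If $v$ is open, then $t_v,d_v^0,d_v^1$ are free. If $y$ is open and universal, then $y^0,y^1$ are free as well, and Maker owns $u_y$ only if all prerequisites of $y$ are set.

To see this, consider an open variable. If Maker claims its vertex $t_v$, Rules 3 and 4 leave it dead or set. (In the second case of Rule 3, all prerequisites are set, so she owns all of $K_y$.) If she claims another vertex that the invariant requires to be free, Rule 5 makes the variable dead. If she claims $u_y$ while a prerequisite is not set, Rule 2 takes a free vertex of $K_y$. Breaker himself takes a listed vertex only from a variable that is dead or set afterwards.

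By the invariant, a variable $v$ becomes set only when Maker claims $t_v$, and a universal variable becomes set only after its prerequisites. The simulated play is therefore legal. It remains to check that Maker completes no edge.

*Edges (6).* Consider the first of $u_y,u'_y$ that Maker claims. After Rule 1 or 2, Breaker owns the other one, or some prerequisite of $y$ is dead. In both cases he owns a vertex of the edge.

*Edges (4).* Consider the first of $x^0,x^1$ that Maker claims. If $x$ is not set at this time, Breaker gets the other one by Rule 5. If $x$ is set, he already owns $x^1$ by Rule 4.

*Edges (3) and (5).* These matter only if $v$ becomes set, say with value $b$. Right after his reply, Breaker owns $v^{1-b}$. Moreover, he owns $d_v^b$, or Maker owns neither $v^b$ nor $d_v^b$. By Rule 6, she never gets both.

*Edges (7).* By the previous case, Maker owns $K_v\cup\{v^b\}$ only if $v=b$ holds in the simulation. Since Adam follows a winning strategy there, no term is satisfied. ∎

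*Proof of Theorem 3.* Map each vertex to its variable. Vertices of a common edge are mapped to variables at distance at most four, so the bandwidth is constant by Lemma 6. Theorem 1 and Lemmas 11 and 12 give the first claim.

For the domination game we follow [7]. Keep the vertices of the hypergraph, and add for every edge two non-adjacent *twins* that are adjacent to exactly the vertices of this edge. The bandwidth remains constant by Lemma 6.

The winner of the hypergraph game follows the winning strategy on the old vertices and answers a twin with the other twin. If this is Maker (as Staller), she obtains an edge and one of its twins, which is then not dominated. If it is Breaker (as Dominator), he obtains a vertex of every edge and one twin of every pair. This set is dominating, because every old vertex lies in an edge. ∎

## 6 A Width-Aware Encoding into Node Kayles

In Node Kayles both players have the same moves, and Fact 5 only lets us combine distant parts of the graph by parity. We therefore adapt the rows of Section 3.2 to a referee who sees a constant number of parities.

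### 6.1 Synchronizing Rows by Parities

A *lamp game* has a set $M$ of *moves*, a set of *precedence pairs* $u\prec v$ of moves, and a set of *lamps*, which are initially off. Playing $v$ toggles a non-empty set $\lambda(v)$ of lamps. Some sets of lamps, including the empty one, are *allowed*.

A move $v$ is *legal* if it has not been played, all $u\prec v$ have been played, and the set of lit lamps is allowed afterwards. The players alternate, and a player without a legal move loses. The bandwidth of the game is that of the graph formed by the precedence pairs.

Let $\psi=Q_1x_1\dots Q_nx_n\,.\,T_1\vee\dots\vee T_m$ be a quantified DNF. We may assume that no assignment satisfies two terms. To achieve this, append existential variables $s_1,\dots,s_m$ to the prefix, and add to $T_j$ the conditions $s_j=1$ and $s_{j'}=0$ for all $j'\ne j$.

**The clock.** We use five *clock lamps* $A_0,A_1,C,P,P'$. For every $i\in\{1,\dots,n\}$ there are six *clock moves*:

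| Move | $\alpha_i^0$ | $\alpha_i^1$ | $\gamma_i$ | $r_i^1$ | $r_i^2$ | $r_i^3$ |
|---|---|---|---|---|---|---|
| Toggles | $A_0$ | $A_1$ | $C$ | $A_0,A_1,C,P$ | $P,P'$ | $P'$ |

Their precedence pairs are
$$\alpha_i^0,\alpha_i^1,\gamma_i\ \prec\ r_i^1\ \prec\ r_i^2\ \prec\ r_i^3\ \prec\ \alpha_{i+1}^0,\alpha_{i+1}^1,\gamma_{i+1},$$
where only neighboring groups form pairs. If $Q_i=\forall$, we add $\gamma_i\prec\alpha_i^0$ and $\gamma_i\prec\alpha_i^1$.

**The rows.** We use the four *letters* $\mathsf L,\mathsf R,0,1$, each with its own lamp. For a term $T_j$ let
$$w_j=\mathsf L\,c_1\,\mathsf R\ \mathsf L\,c_2\,\mathsf R\cdots\mathsf L\,c_n\,\mathsf R,$$
where $c_i$ is the value that $T_j$ requires for $x_i$, and is omitted if there is none. The term gets two rows, which spell $w_j$ and $w_j\mathsf L$. A row has one move per position, which toggles the lamp of its letter and precedes the next move of the row. Progress in a row takes the place of the propagation variables of [2]: the row can keep up with the clock as long as its term is not falsified.

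**The allowed sets.** The clock *shows* $\mathsf L$ if no clock lamp is lit. It shows $b$ if the lit clock lamps are $\{A_b,C\}$, and $\mathsf R$ if they are $\{P\}$. Otherwise, it shows nothing. A set of lit lamps is allowed if its clock lamps are not exactly $\{A_0,A_1\}$ and no letter is lit except possibly the one shown.

**Lemma 13.** *This lamp game has nine lamps and constant bandwidth, and Eve wins it iff $\psi$ is valid.*

*Proof.* The rows are disjoint paths, and the clock is a sequence of blocks of size six. Hence, the bandwidth is constant.

During the $i$th block, the lit clock lamps are
$$\emptyset\ \to\ \{A_b\}\text{ or }\{C\}\ \to\ \{A_b,C\}\ \to\ \{A_0,A_1,C\}\ \to\ \{P\}\ \to\ \{P'\}\ \to\ \emptyset$$
for some value $b=b_i$. A letter is thus shown exactly after an even number of clock moves. No clock move is legal while a letter is lit, and a row move is legal only if its letter is shown.

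It follows by induction that, on Eve's turn, a letter is shown and no letter is lit. Adam must answer a row move by a row move with the same letter. He must answer a clock move by a clock move, and he always has one. If $Q_i=\forall$, Eve has to start the block with $\gamma_i$, and Adam chooses $b_i$. If $Q_i=\exists$, she can choose $b_i$ by playing $\alpha_i^{b_i}$, or leave the choice to Adam.

The play is divided into *phases*, in which the clock shows
$$\mathsf L\,b_1\,\mathsf R\ \mathsf L\,b_2\,\mathsf R\cdots\mathsf L\,b_n\,\mathsf R\ \mathsf L .$$
Consecutive letters of a row differ, so a row advances at most once per phase. Both $w_j$ and the sequence of phases contain $\mathsf R$ exactly $n$ times. A row can therefore complete $w_j$ only in the last $\mathsf R$-phase, and only if $(b_1,\dots,b_n)$ satisfies $T_j$. Conversely, if $T_j$ is satisfied and the row advances whenever it can, it does complete $w_j$.

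Let $\psi$ be valid. Eve chooses her values by a winning strategy, and she plays a clock move only if no row move is legal. By induction, the two rows of each term have advanced equally far at the start of every phase. Indeed, in each phase but the last, the rows that can advance come in pairs, and the players advance all of them. In the last phase there is, besides such pairs, the final $\mathsf L$ of the unique satisfied term. The number of available row moves is then odd, so Eve makes the last one and wins.

Let $\psi$ be invalid. Adam chooses the universal values by a winning strategy. If Eve leaves an existential value to him, he picks $0$ and treats it as her choice. He answers a row move with the corresponding move in the other row of the same term. This could only fail for the final $\mathsf L$ of a long row, which is never available because no term is satisfied. Hence, Adam always has a reply and wins. ∎

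### 6.2 Auxiliary Encodings

We next express the rules of a lamp game by values of graphs.

**Lemma 14.** *(a) If $g(G)\neq0$, adding a vertex adjacent to all of $G$ does not change the value. (b) For every $a\geq0$ there is a graph $H_a$ with $g(H_a)=a$.*

*Proof.* If two graphs are joined by all possible edges, the options of the result are the options of the two sides taken together. In (a), the new vertex contributes the option $0$, which was already present.

For (b), we construct graphs $B_j$ of value $2^j$ whose options are all below $2^j$. Fact 5 then yields every value. Let $B_0$ be a single vertex, and for $j\geq1$ let $H=B_0+\dots+B_{j-1}$. Then $g(H)=2^j-1$, and all options of $H$ and of $H+B_0$ are below $2^j$. Those of $H$ include $0,\dots,2^j-2$, and those of $H+B_0$ include $2^j-1$. We obtain $B_j$ by joining $H$ and $H+B_0$. ∎

Fix a lamp game with a constant number of lamps and constant bandwidth. Call $S\subseteq M$ *proper* if it contains $u$ whenever $u\prec v$ and $v\in S$, and if playing $S$ lights an allowed set of lamps.

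A *test* is a graph that contains $M$ as an independent set. Its other vertices are its *witnesses*. Different tests have disjoint sets of witnesses.

**Lemma 15.** *One can construct a constant number of tests, whose union has constant bandwidth, such that for every proper $S$:*

1. *$g(R/S)\neq0$ for every test $R$;*
2. *if $S\cup\{v\}$ is not proper, then $g(R/(S\cup\{v\}))=0$ for some test $R$.*

*Proof.* *Lamps.* We read sets of lamps as binary numbers and write $\lambda(S)=\bigoplus_{v\in S}\lambda(v)$. For every set $f$ that is not allowed we build one test. It connects each move $v$ to all vertices of a private copy of $H_{\lambda(v)}$, and it contains a separate copy of $H_{\lambda(M)\oplus f}$.

By Lemma 14(a), the component of $v$ has value $\lambda(v)$, and it vanishes when $v$ is played. After any $S\subseteq M$, the test therefore has value $\lambda(S)\oplus f$. This is zero iff exactly the lamps in $f$ are lit.

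*Precedence.* Since the degree is bounded, we can partition the precedence pairs into a constant number of matchings. Fix one of them. For each of its pairs $u\prec v$, add witnesses $a_1,a_2,b_1,b_2$ adjacent to $u$, and connect $v$ to $b_1$ and $b_2$. In this component,

- playing $u$ leaves the single vertex $v$, of value $1$;
- playing $v$ leaves the path $a_1ua_2$, of value $2$;
- playing some $a_i$ leaves a vertex and the path $b_1vb_2$, of value $3$;
- playing some $b_i$ leaves three isolated vertices, of value $1$.

The untouched component thus has value $0$. Its values after $\{u\}$, $\{u,v\}$, and $\{v\}$ are $1$, $0$, and $2$, respectively. Moves outside the matching are isolated.

The whole graph hence has value $0$ or $1$ if no pair of the matching is violated, and value $2$ or $3$ if exactly one is. We form two tests from it by adding a separate copy of $H_2$ or of $H_3$. Both are non-zero after a proper set. If one further move violates a pair of the matching, it violates exactly one, and one of the two tests becomes zero.

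For the bandwidth, map each witness to a move in its component. Map the constantly many remaining witnesses to an arbitrary move, and apply Lemma 6. ∎

### 6.3 The Full Encoding

We now let each player invoke a test with a single move. We also have to make sure that nobody profits from playing a witness.

Start with the union of the tests. As its degree is bounded, we can greedily partition the witnesses into a constant number of *classes*, at least two, such that witnesses of the same class are non-adjacent and have no common neighbor. Add one or two isolated *dummy* witnesses to every class so that its size becomes odd. For each class $Z$, fix a dummy $o_Z$ from another class. Then add, for every witness $w$ including the dummies, a path $P_w$ on three new vertices that are all adjacent to $w$.

Finally, add a clique of *hubs*. Every hub has a *view*, which is a set of non-hub vertices, and it is adjacent to exactly those non-hub vertices that lie outside its view.

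- For every test $R$ there is a *test hub* with view $V(R)$.
- For every class $Z$ there are two *guard hubs*, with views $U_Z=M\cup Z\cup\bigcup_{w\in Z}V(P_w)$ and $U_Z\cup\{o_Z\}$.

Let $G$ be the resulting graph. Every view contains $M$, so playing a move of $M$ deletes no hub. Playing a hub leaves exactly what remains of its view.

**Lemma 16.** *Let $S$ be proper. In $G/S$, every vertex other than a legal move of the lamp game loses for the player who picks it.*

*Proof.* A test hub leaves a graph of non-zero value by Lemma 15(1). An illegal move of $M$ is answered by a test hub that leaves value zero, by Lemma 15(2).

For a guard hub, consider $G[U_Z]/S$. If $w\in Z$ is still present, its component consists of $w$, the path $P_w$, and the moves adjacent to $w$. Without $w$, this component is a path on three vertices plus isolated vertices, and has value $2$ or $3$. By Lemma 14(a), we may delete $w$ without changing the value.

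After doing so for all $w\in Z$, we are left with an odd number of paths on three vertices and some isolated vertices. The value is thus $2$ or $3$, and this remains true if we add the isolated vertex $o_Z$. So a guard hub loses.

It remains to consider a vertex in $\{w\}\cup V(P_w)$ for a witness $w$, say of class $Z$. Playing it deletes neither $o_Z$ nor the two guard hubs of $Z$. Within $U_Z$, only isolated vertices remain of $w$, $P_w$, and the moves adjacent to $w$. The other components are unchanged.

The number of intact paths is now even, so what remains of $U_Z$ has value $0$ or $1$. The opponent plays the guard hub with view $U_Z$ in the first case, and the one with view $U_Z\cup\{o_Z\}$ in the second. This leaves value zero. ∎

*Proof of Theorem 4.* Since $M$ is independent, all unplayed moves are present in $G/S$. By Lemma 16 and induction on $|M\setminus S|$, the player to move wins $G/S$, for proper $S$, iff this player wins the lamp game from $S$. For $S=\emptyset$, Lemma 13 and Fact 4 give PSPACE-hardness. There are constantly many hubs, and the rest of $G$ has constant bandwidth by Lemmas 15 and 6. ∎

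Corollary 5 follows from Theorems 2–4 and the pathwidth bound in Section 2.1.

## 7 Conclusion and Further Research

We asked whether bounded treewidth makes Edge Geography, Node Kayles, or Maker–Breaker games tractable. Unless P = PSPACE, the answer is negative for all three, already for bounded pathwidth. A small separator limits what the rules can check across it, but not how often the play can switch between its sides. Our encodings use these switches to synchronize copies of variables. Table 1 gives an overview.

**Table 1.** The encodings of this article. The third column states how many vertices we delete to obtain constant bandwidth.

| From | To | Deleted vertices | Reference |
|---|---|---|---|
| QSAT | scheduling game | 0 | Lemmas 7 and 8 |
| scheduling game | directed Edge Geography | 1 | Lemma 10 |
| directed Edge Geography | undirected Edge Geography | 1 | Theorem 2 |
| scheduling game | Maker–Breaker game | 0 | Lemmas 11 and 12 |
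| Maker–Breaker game | domination game | 0 | Theorem 3 |
| QSAT | lamp game | 0 | Lemma 13 |
| lamp game | Node Kayles | $O(1)$ | Lemma 16 |

Our constants are large, and we did not optimize them. It remains to find the least treewidth at which each game becomes hard. For Node Kayles, our proof leaves open both trees and graphs of bounded bandwidth. Theorem 1 may also be useful for further games, since it reduces the task to the design of local gadgets. Generalized Hex and Arc Kayles are natural candidates.

## References

1. A. Atserias and S. Oliva. Bounded-width QBF is PSPACE-complete. *J. Comput. Syst. Sci.* 80(7), 2014.
2. M. Bannach and M. Hecher. Structure-guided automated reasoning. arXiv preprint, 2023.
3. H. L. Bodlaender. Complexity of path-forming games. *Theor. Comput. Sci.* 110, 1993.
4. H. L. Bodlaender and D. Kratsch. Kayles and nimbers. *J. Algorithms* 43, 2002.
5. J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.* 6, 1960.
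6. B. Courcelle. The monadic second-order logic of graphs I. *Inf. Comput.* 85, 1990.
7. E. Duchêne, V. Gledel, A. Parreau, and G. Renault. Maker–Breaker domination game. *Discrete Math.* 343, 2020.
8. J. K. Fichte, R. Ganian, M. Hecher, F. Slivovsky, and S. Ordyniak. Structure-aware lower bounds and broadening the horizon of tractability for QBF. *LICS*, 2023. arXiv:2304.13896.
9. A. S. Fraenkel, E. R. Scheinerman, and D. Ullman. Undirected edge geography. *Theor. Comput. Sci.* 112, 1993.
10. R. Ganian and M. Gründel. Bilateral treewidth for QBF: Where strategies and resolution meet. arXiv:2605.06262, 2026.
11. P. M. Grundy. Mathematics and games. *Eureka* 2, 1939; and R. Sprague. Über mathematische Kampfspiele. *Tôhoku Math. J.* 41, 1935.
12. Y. Kobayashi. On structural parameterizations of Node Kayles. arXiv preprint, 2020.
13. D. Maier. The complexity of some problems on subsequences and supersequences. *J. ACM* 25, 1978.
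14. F. L. Morris. Playing disjunctive sums is polynomial space complete. *Int. J. Game Theory* 10, 1981.
15. N. Oijid. Bounded degree QBF and positional games. arXiv preprint, 2024.
16. M. L. Rahman and T. Watson. 6-uniform Maker–Breaker game is PSPACE-complete. *STACS*, 2021.
17. T. J. Schaefer. On the complexity of some two-person perfect-information games. *J. Comput. Syst. Sci.* 16, 1978.
18. L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.
19. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. Syst. Sci.* 93, 2018.
20. Edge Geography is XNLP-hard for pathwidth and in XP for tree-partition width. Preprint, 2026. (Cited from memory; no proof above depends on it.)
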